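\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ACA}{\ensuremath{\mathsf{ACA}_0}}
\newcommand{\ATR}{\ensuremath{\mathsf{ATR}_0}}
\newcommand{\DCA}{\ensuremath{\Delta^1_1\text{-}\mathsf{CA}_0}}
\newcommand{\SAC}{\ensuremath{\Sigma^1_1\text{-}\mathsf{AC}_0}}
\newcommand{\LCA}{\ensuremath{\mathsf{L}_{\omega_1,\omega}\text{-}\mathsf{CA}}}
\newcommand{\JI}{\ensuremath{\mathsf{JI}}}
\newcommand{\HYP}{\ensuremath{\mathit{HYP}}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[The weakest $\Pi^1_2$ theory proving $\Delta^1_1$ comprehension]
{$\mathsf{ATR}_0$ is the Weakest $\Pi^1_2$ Theory that Proves $\Delta^1_1$ Comprehension}
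\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any set of $\Pi^1_2$ sentences, or even of $\Sigma^1_3$ sentences, which proves $\Delta^1_1$ comprehension over \ACA{} also proves \ATR. Thus \ATR{} is the least $\Pi^1_2$ upper bound of both \DCA{} and \SAC. It follows that if $\omega$-model reflection can be inverted on the cone of $\Pi^1_2$ sentences with a set parameter above a sentence $\chi$, then $\chi$ implies \ATR. This answers the relativized form of a question of Ichikawa. The parameter-free form remains open.
\end{abstract}

\maketitle

\section{Introduction}

Most theorems studied in reverse mathematics are $\Pi^1_2$: they say that every instance of some problem has a solution. The choice and comprehension principles of hyperarithmetic analysis, such as \SAC{} and \DCA, are $\Pi^1_3$. One way to locate such a principle among the $\Pi^1_2$ theorems is to look for its best $\Pi^1_2$ approximations from below and from above.

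The approximation from below has been understood for fifty years. By the work of Barwise and Schlipf \cite{BS}, the $\Pi^1_2$ consequences of \SAC{} are exactly those of \ACA{} \cite[Theorem IX.4.4]{sosa}. In the other direction, \ATR{} is a $\Pi^1_2$ theory, and
\[ \ATR \implies \SAC \implies \DCA. \]
Neither implication reverses. The first is separated by the $\omega$-model \HYP{} of hyperarithmetic sets, and the second by a model of Steel \cite{Steel}. To our knowledge, it was not known whether some $\Pi^1_2$ theory weaker than \ATR, or incomparable with it, proves either principle. We show that there is none. By a \emph{$\Sigma^1_3$ theory} we mean \ACA{} together with an arbitrary set of $\Sigma^1_3$ sentences. The sentences need not be true, and the set need not be computable.

\begin{theorem}\label{thm:main}
For any $\Sigma^1_3$ theory $T$, the following are equivalent.
\begin{enumerate}
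\item $T$ proves \ATR.
\item $T$ proves \SAC.
\item $T$ proves \DCA.
\end{enumerate}
\end{theorem}

This characterizes \ATR{} without mentioning well-orders. The class $\Sigma^1_3$ cannot be replaced by $\Pi^1_3$, as \DCA{} itself shows.

One reason to ask for such a lower bound comes from $\omega$-model reflection. The reflection principle for a theory says that every set belongs to a countable coded $\omega$-model of that theory. It is always a $\Pi^1_2$ sentence. Reflection is \emph{invertible on the cone above} a $\Pi^1_2$ sentence $\chi$ if, over \ACA, every $\Pi^1_2$ sentence implying $\chi$ is equivalent to a reflection principle. Ichikawa \cite{Ichikawa} proved invertibility on the cone above \ATR. He also showed that the base $\chi$ of any such cone fails in \HYP, and asked whether it must imply \ATR{} \cite[Proposition 4.3 and Question 6.1]{Ichikawa}. The answer is yes when the sentences in the cone may contain a set parameter.

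\begin{theorem}\label{thm:inversion}
Let $\chi$ be a $\Pi^1_2$ sentence and let $P$ be a new set constant. Suppose that, over \ACA, every $\Pi^1_2$ sentence $\varphi(P)$ which implies $\chi$ is equivalent to an $\omega$-model reflection principle in the language with $P$. Then $\ACA+\chi$ proves \ATR.
\end{theorem}

Our proof uses the parameter, and we do not settle the question as Ichikawa poses it, for sentences without parameters.

We derive both theorems from a result about models. It involves the principle \LCA, which says that the truth values of a sequence of completely determined infinitary formulas can be collected into a set. This principle is a consequence of \DCA; see Section \ref{sec:prelim}.

\begin{theorem}\label{thm:models}
Let $M$ be a model of \DCA{} in which \ATR{} fails. Then there is a model $N$ which satisfies every $\Sigma^1_3$ sentence true in $M$, and in which \LCA{} fails.
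\end{theorem}

The model $N$ has nonstandard integers, and the sequence of formulas which witnesses the failure is finite in the sense of $N$. The closest precedents we know are the failure of collection in models consisting of definable elements, due to Paris and Kirby \cite{PK}, and the failure of \DCA{} for the definable sets of a nonstandard model of arithmetic which is not recursively saturated \cite{BS,ES}. In those settings there are canonical witnesses for existential statements. The set quantifiers in an arbitrary $\Pi^1_2$ axiom have none, and the conclusion of Theorem \ref{thm:models} is false for every model of \ATR. We show that, for models of \DCA, this is the only obstruction.

Section \ref{sec:prelim} fixes the definitions. In Section \ref{sec:guesses} we use decorated formulas to show that \LCA{} provides finite approximations to an evaluation map, even when the map itself does not exist. Theorems \ref{thm:models} and \ref{thm:main} are proved in Section \ref{sec:characterization}. The applications, including Theorem \ref{thm:inversion}, are in Section \ref{sec:applications}.

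\section{Preliminaries}\label{sec:prelim}

Our reference for subsystems of second order arithmetic is \cite{sosa}. Models are two-sorted structures whose first order part may be nonstandard. We allow a block of set quantifiers to contain number quantifiers of the same kind, which makes no difference over \ACA. The axioms of \ACA{} and of \ATR{} are $\Pi^1_2$.

The system \DCA{} extends \ACA{} by comprehension for properties which have both a $\Sigma^1_1$ and a $\Pi^1_1$ definition. The system \SAC{} extends \ACA{} by the scheme
\[ \forall n\,\exists Y\,\theta(n,Y)\ \to\ \exists Z\,\forall n\,\theta(n,(Z)_n), \]
where $\theta$ is arithmetical, or equivalently $\Sigma^1_1$. Parameters are allowed in both schemes. The implications displayed in the introduction are \cite[Theorem V.8.3 and Lemma VII.6.6]{sosa}.

\begin{definition}
A \emph{formula tree} is a nonempty tree $F\subseteq\mathbb N^{<\mathbb N}$ with no infinite path, each node of which is labeled $\bigwedge$ or $\bigvee$.

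Let $v$ be a $\{0,1\}$-valued function defined at a node $\sigma$ and at all its children. We say $v$ is \emph{locally correct} at $\sigma$ if:
\begin{itemize}
\item when $\sigma$ is labeled $\bigwedge$, we have $v(\sigma)=1$ exactly if every child of $\sigma$ has value $1$;
\item when $\sigma$ is labeled $\bigvee$, we have $v(\sigma)=1$ exactly if some child of $\sigma$ has value $1$.
\end{itemize}
An \emph{evaluation map} is a function $v:F\to\{0,1\}$ which is locally correct everywhere. If one exists, $F$ is \emph{completely determined}, and its \emph{truth value} is the value of $v$ at the root.
\end{definition}

Thus a leaf labeled $\bigwedge$ stands for truth and a leaf labeled $\bigvee$ for falsehood.

We write $<$ for the Kleene--Brouwer ordering of a formula tree. The children of a node precede it in this ordering. In \ACA{} one can prove that $<$ is a well-order \cite[Lemma V.1.3]{sosa}, so every nonempty arithmetically defined collection of nodes has a least element. In particular evaluation maps are unique, since two of them cannot have a least point of disagreement.

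\begin{definition}[see \cite{Montalban,ADMSW}]
The principle \LCA{} states that for every sequence $\langle F_i\rangle_{i\in\mathbb N}$ of completely determined formula trees, the set $\{i: F_i\text{ has truth value }1\}$ exists.
\end{definition}

By uniqueness of evaluation maps, this set has both a $\Sigma^1_1$ and a $\Pi^1_1$ definition. So \DCA{} proves \LCA. The next fact is known (compare \cite[Theorem 6.9]{DFSW}), and we include the short proof.

\begin{prop}\label{prop:atr}
Over \ACA, the system \ATR{} is equivalent to the statement that every formula tree is completely determined.
\end{prop}

\begin{proof}
An evaluation map is obtained by arithmetical recursion along $<$.

For the converse it suffices to prove $\Sigma^1_1$ separation \cite[Theorem V.5.1]{sosa}. By the normal form theorem we may suppose we are given nonempty trees $T^0_n,T^1_n$ such that for no $n$ do both have a path. Let $F_n$ consist of the finite sequences whose entries in even positions form a node of $T^1_n$ and whose entries in odd positions form a node of $T^0_n$. Label the nodes of even length $\bigvee$ and the others $\bigwedge$. No $F_n$ has a path, so placing them all below a new root gives a formula tree. Let $v$ be its evaluation map.

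Suppose $T^1_n$ has a path $f$ but the root of $F_n$ has value $0$. Following $f$ at the $\bigvee$ nodes, and taking the least child of value $0$ at the $\bigwedge$ nodes, we get a path through $F_n$. This is impossible, so the root has value $1$. Dually, if $T^0_n$ has a path then the root of $F_n$ has value $0$. The values at these roots give the separating set.
\end{proof}

\section{Safe Guesses}\label{sec:guesses}

In this section we work in \ACA{} and fix a formula tree $F$, which need not be completely determined. Some of its nodes still have well-defined values.

\begin{definition}
A \emph{partial evaluation up to $\sigma$} is a function $v$ from $\{\tau\in F:\tau\leq\sigma\}$ to $\{0,1\}$ which is locally correct at every $\tau\leq\sigma$. If there is one, we say that $\sigma$ is \emph{reached}, and write $\val(\sigma)=v(\sigma)$.

A \emph{guess} is a function $b$ from a subset of $F$ to $\{0,1\}$. It is \emph{refuted} if $b(\sigma)\neq\val(\sigma)$ for some reached $\sigma$ in its domain. Otherwise it is \emph{safe}.
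\end{definition}

Any two partial evaluations agree on their common domain, so $\val$ is well defined. The reached nodes are closed downward under $<$. Being reached and being refuted are $\Sigma^1_1$ properties. We do not assume that the reached nodes form a set, or that $\val$ exists as a function.

\begin{lemma}[\ACA]\label{lem:total}
If some safe guess is defined at every reached node, then $F$ is completely determined.
\end{lemma}

\begin{proof}
Extend the guess by zeros to a function $b$ on all of $F$. The added nodes are not reached, so $b$ is safe. Suppose $b$ is not an evaluation map, and let $\sigma$ be the least node at which it is not locally correct. Put $v(\tau)=b(\tau)$ for $\tau<\sigma$ and $v(\sigma)=1-b(\sigma)$. Then $v$ is a partial evaluation up to $\sigma$, and it refutes $b$.
\end{proof}

One might expect every finite set of nodes to carry a safe guess. The obvious proof of this uses more induction than \ACA{} has. We show that \LCA{} can be used instead.

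For this we need completely determined formulas which locate the error in a refuted guess. We obtain them by giving each node additional children of low rank, one of which will settle the values at all higher nodes. This is the decoration method of \cite{ADMSW}, used in \cite{TWW} to convert searches through the hyperarithmetic hierarchy into completely determined Borel codes in \HYP. The version below works in any model of \ACA.

\begin{definition}
Let $b$ be a guess with finite domain $D$. For $\sigma\in F$ we define formulas $A^b_\sigma$ and $B^b_\sigma$ as follows.
\begin{itemize}
\item $A^b_\sigma$ is the conjunction or the disjunction, according to the label of $\sigma$, of the formulas $B^b_\tau$ for $\tau$ a child of $\sigma$.
\item $B^b_\sigma$ is the disjunction of $A^b_\sigma$ and one \emph{decoration} for each $\tau\in D$ with $\tau<\sigma$. The decoration is $B^b_\tau$ if $b(\tau)=0$, and $\neg B^b_\tau$ if $b(\tau)=1$.
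\end{itemize}
\end{definition}

No transfinite recursion is needed to form these trees. Take a directed graph with four vertices $A_\sigma,\neg A_\sigma,B_\sigma,\neg B_\sigma$ for each $\sigma\in F$. The definition specifies the labels and successors of $A_\sigma$ and $B_\sigma$. A negated vertex has the dual label and the negated successors, with double negations cancelled. The formula tree at a vertex consists of the finite directed paths starting there, each labeled as its last vertex is. These trees are uniformly computable from $F$ and $b$. Along a directed path the subscript never increases, and it decreases at least once in any two steps. So the trees have no infinite paths. Any locally correct assignment of values to the vertices of the graph induces an evaluation map on each of them.

\begin{lemma}[\ACA]\label{lem:decorate}
Let $b$ be a refuted guess with finite domain $D$.
\begin{enumerate}
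\item There is a least $\delta\in D$ which is reached and has $\val(\delta)\neq b(\delta)$.
\item Every $B^b_\sigma$ is completely determined.
\item The node $\delta$ is also the least $\tau\in D$ for which the truth value of $B^b_\tau$ differs from $b(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a partial evaluation which disagrees with $b$, and let $\delta$ be the least point of disagreement. All nodes $\tau\leq\delta$ are reached and have $\val(\tau)=v(\tau)$. This gives (1).

Define an assignment $w$ on the graph by
\[ w(B_\sigma)=\begin{cases} v(\sigma)&\text{if }\sigma\leq\delta,\\ 1&\text{if }\sigma>\delta.\end{cases} \]
Let $w(A_\sigma)$ be the value dictated by its successors, and give negated vertices the opposite values. This definition is arithmetical in $v$ and $F$, so $w$ exists. It remains to check local correctness at the vertices $B_\sigma$.

Suppose $\sigma\leq\delta$. Each $\tau\in D$ with $\tau<\sigma$ has $w(B_\tau)=v(\tau)=b(\tau)$, so every decoration of $B_\sigma$ has value $0$. The children of $\sigma$ precede $\delta$, so $w(A_\sigma)=v(\sigma)$. Hence the disjunction has value $v(\sigma)$, as required.

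Suppose $\sigma>\delta$. Then $B_\sigma$ has a decoration for $\delta$. That decoration has value $1$, because $w(B_\delta)\neq b(\delta)$. So the disjunction has value $1$.

This proves (2), and (3) is read off from $w$.
\end{proof}

\begin{theorem}[$\ACA+\LCA$]\label{thm:guess}
For every formula tree $F$ and every finite $D\subseteq F$, there is a safe guess with domain $D$.
\end{theorem}

\begin{proof}
Suppose every $b:D\to\{0,1\}$ is refuted, and let $\delta(b)$ be the node given by Lemma \ref{lem:decorate}. The formulas $B^b_\tau$, for all such $b$ and all $\tau\in D$, are completely determined. By \LCA{} their truth values can be collected into a set. By part (3) of the lemma, the map $b\mapsto\delta(b)$ is computable from that set and $F$, so it exists.

Since this map has finite domain, we can choose $b$ with $\delta(b)$ as large as possible. Let $b'$ be obtained from $b$ by changing the value at $\delta(b)$. Every $\tau\in D$ with $\tau\leq\delta(b)$ is reached and satisfies $b'(\tau)=\val(\tau)$. Therefore $\delta(b')>\delta(b)$, a contradiction.
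\end{proof}

\section{Characterization of \texorpdfstring{\ATR}{ATR0}}\label{sec:characterization}

Theorem \ref{thm:guess} asserts the existence of objects with a $\Pi^1_1$ property, namely safety. The next lemma says that $\Pi^1_2$ axioms can guarantee this only by making some of the objects recognizable in a $\Sigma^1_1$ way. It is a model-theoretic relative of the witnessing theorem of Kraj\'\i\v cek, Pudl\'ak and Takeuti \cite{KPT} (see also \cite{Avigad}). We prove it by a Henkin construction with finite conditions, as in \cite{Hodges}.

\begin{lemma}\label{lem:dichotomy}
Let $M$ be a model of \ACA, let $\mathcal P$ be a countable collection of numbers and sets from $M$, and let $\rho(k,b)$ be a $\Sigma^1_1$ formula with number variables $k,b$ and parameters from $\mathcal P$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a $\Sigma^1_1$ formula $\gamma(k,b)$, with parameters from $M$, such that $M$ satisfies
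\[ \forall k\,\forall b\,(\gamma(k,b)\to\neg\rho(k,b))\quad\text{and}\quad \forall m\,\exists k\geq m\,\exists b\,\gamma(k,b). \]
\item[(b)] There is a structure $N$, interpreting names for the elements of $\mathcal P$, which satisfies $\exists k\,\forall b\,\rho(k,b)$ and every $\Pi^1_2$ sentence with parameters from $\mathcal P$ that is true in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a) fails. Write $\rho(k,b)$ as $\exists\bar w\,\rho_0(k,b,\bar w)$ with $\rho_0$ arithmetical. Here and below, a tuple may contain both numbers and sets.

Add to the language names for the elements of $\mathcal P$, a number constant $\kappa$, and countably many auxiliary constants of each sort. A \emph{condition} is an arithmetical sentence $p(\kappa,\bar c)$ of this language, with auxiliary constants among $\bar c$, such that
\[ M\models\forall m\,\exists k\geq m\,\exists\bar u\ p(k,\bar u). \]
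Starting from $0=0$, we build a sequence of conditions, each obtained from the previous one by adding a conjunct. We meet the following countably many requirements, one at each step. Each time, $d$ or $\bar d$ consists of fresh auxiliary constants.
\begin{enumerate}
\item For each arithmetical formula $\theta(x)$ of the extended language with one free number variable, add $(\exists x\,\theta(x))\to\theta(d)$.
\item For each sentence $\forall\bar u\,\exists\bar w\,\theta(\bar u,\bar w)$ true in $M$, with $\theta$ arithmetical and parameters from $\mathcal P$, and each tuple $\bar t$ of closed terms of the right sorts, add $\theta(\bar t,\bar d)$.
\item For each closed number term $t$, add $\rho_0(\kappa,t,\bar d)$.
\end{enumerate}

A step of the first or second kind yields a condition, because every interpretation in $M$ of the old constants extends to one satisfying the new conjunct.

Consider a step of the third kind. Let $p(\kappa,\bar c)$ be the current condition, with $\bar c$ long enough to include the auxiliary constants of $t=t(\kappa,\bar c)$. Suppose that $p\wedge\rho_0(\kappa,t,\bar d)$ is not a condition. Then for some number $m$ of $M$,
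\[ M\models\forall k\geq m\,\forall\bar u\,\bigl(p(k,\bar u)\to\neg\rho(k,t(k,\bar u))\bigr). \]
Let $\gamma(k,b)$ be the $\Sigma^1_1$ formula
\[ k\geq m\ \wedge\ \exists\bar u\,\bigl(p(k,\bar u)\wedge b=t(k,\bar u)\bigr). \]
It has the first property in (a) by the choice of $m$, and the second because $p$ is a condition. This contradicts our assumption, so the step can be carried out.

Each condition is satisfiable, so by compactness some structure $M'$ satisfies all of them. Let $N$ be the substructure of $M'$ consisting of the values of closed terms. By (1) and the Tarski--Vaught argument, arithmetical formulas with parameters from $N$ have the same truth value in $N$ as in $M'$. Then (2) shows that $N$ satisfies the required $\Pi^1_2$ sentences, and (3) shows that $N\models\forall b\,\rho(\kappa,b)$.
\end{proof}

We will apply the lemma to the statement that a guess is refuted. Alternative (a) then gives a $\Sigma^1_1$ family of safe guesses. These may disagree with each other, so they cannot simply be joined together. However, a disagreement is evidence that a node is not reached, and this is enough for $\Delta^1_1$ comprehension to apply.

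For a formula tree $F$, let $F{\restriction}k$ be the finite set of its nodes whose codes are less than $k$.

\begin{lemma}[\DCA]\label{lem:glue}
Let $F$ be a formula tree and $\gamma(k,b)$ a $\Sigma^1_1$ formula. Suppose that whenever $\gamma(k,b)$ holds, $b$ codes a safe guess with domain $F{\restriction}k$. Suppose also that $\exists b\,\gamma(k,b)$ holds for arbitrarily large $k$. Then $F$ is completely determined.
\end{lemma}

\begin{proof}
For $i\in\{0,1\}$ and $\sigma,\tau\in F$, define $\Sigma^1_1$ formulas by
\begin{align*}
C_i(\tau)&\iff\exists k\,\exists b\,\bigl(\gamma(k,b)\wedge\tau\in F{\restriction}k\wedge b(\tau)=i\bigr),\\
U(\sigma)&\iff\exists\tau\in F\,\bigl(\tau\leq\sigma\wedge C_0(\tau)\wedge C_1(\tau)\bigr).
\end{align*}
Every node satisfies $C_0$ or $C_1$. A reached node $\tau$ satisfies only $C_{\val(\tau)}$, because the guesses are safe. Since the reached nodes are closed downward, none of them satisfies $U$.

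We claim that there is a set $S\subseteq F$ which contains every reached node, and each of whose elements satisfies exactly one of $C_0$ and $C_1$. There are two cases.
\begin{itemize}
\item Every node which is not reached satisfies $U$. Then the $\Sigma^1_1$ property of being reached is equivalent on $F$ to the $\Pi^1_1$ property $\neg U$. By $\Delta^1_1$ comprehension the reached nodes form a set, and we let $S$ be this set.
\item Some node $\sigma$ is not reached and does not satisfy $U$. Let $S=\{\tau\in F:\tau\leq\sigma\}$. Every reached node precedes $\sigma$, and no element of $S$ satisfies both $C_0$ and $C_1$.
\end{itemize}

By $\Delta^1_1$ comprehension, the set
\[ \{\tau\in S: C_1(\tau)\}=\{\tau\in S:\neg C_0(\tau)\} \]
exists. Its characteristic function on $S$ is a safe guess defined at every reached node. Now apply Lemma \ref{lem:total}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
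By Proposition \ref{prop:atr}, there is a formula tree $F$ in $M$ which is not completely determined. Let $\mathcal P$ consist of $F$, with its labeling, and of witnesses for the initial existential quantifiers of each $\Sigma^1_3$ sentence true in $M$. This is a countable collection. Let $\rho(k,b)$ be the $\Sigma^1_1$ formula
\begin{center}
``if $b$ codes a guess with domain $F{\restriction}k$, then that guess is refuted.''
\end{center}

By Lemma \ref{lem:glue}, applied in $M$, alternative (a) of Lemma \ref{lem:dichotomy} fails. Let $N$ be given by alternative (b). By the choice of $\mathcal P$, it satisfies every $\Sigma^1_3$ sentence true in $M$, and in particular \ACA. The statement that $F$ is a formula tree is $\Pi^1_1$, so it also holds in $N$. But for some number $k$ of $N$, every guess with domain $F{\restriction}k$ is refuted in $N$. By Theorem \ref{thm:guess}, \LCA{} fails in $N$.
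\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (1)$\implies$(2)$\implies$(3) were recalled in Section \ref{sec:prelim}.

(3)$\implies$(1). Suppose $T$ proves \DCA{} and has a model $M$ in which \ATR{} fails. The model $N$ given by Theorem \ref{thm:models} satisfies $T$, hence \DCA, hence \LCA. This is a contradiction.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Conservation and Weaker Principles}

Using universal formulas, each of \DCA{} and \ATR{} can be expressed over \ACA{} by a single sentence, so we can speak of their negations. Theorem \ref{thm:main} says that no $\Pi^1_3$ consequence distinguishes them.

\begin{cor}
The theory $\ACA+\neg\DCA$ is $\Pi^1_3$-conservative over $\ACA+\neg\ATR$.
\end{cor}

\begin{proof}
If the first theory proves a $\Pi^1_3$ sentence $\pi$, then $\ACA+\neg\pi$ is a $\Sigma^1_3$ theory which proves \DCA. So it proves \ATR.
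\end{proof}

Theorem \ref{thm:models} also gives information about principles which are only assumed to imply \LCA. One example is weak $\Sigma^1_1$ choice, the choice scheme for arithmetical formulas with unique witnesses, which applies directly to evaluation maps. Another is the property of Baire for completely determined Borel sets \cite{ADMSW}.

\begin{cor}\label{cor:weak}
If a $\Sigma^1_3$ theory $T$ proves \LCA, then $T+\DCA$ proves \ATR. In particular, \LCA{} does not follow from the set of all $\Sigma^1_3$ sentences true in \HYP.
\end{cor}

\begin{proof}
From a model of $T+\DCA+\neg\ATR$, Theorem \ref{thm:models} would produce a model of $T+\neg\LCA$. For the second statement, recall that \HYP{} satisfies \DCA{} but not \ATR{} \cite[Sections VIII.4 and V.2]{sosa}.
\end{proof}

\subsection{\texorpdfstring{$\omega$}{omega}-Model Reflection}

In this subsection the language has an additional set constant $P$. A set $W$ codes the $\omega$-model whose members are the columns $(W)_n$. To be a coded $\omega$-model of \ACA{} is an arithmetical property of $W$: its members are closed under join, Turing reducibility and jump.

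\begin{definition}
A \emph{reflection principle} is a sentence of the form
\begin{center}
``for every $X$ there is a coded $\omega$-model $W$ of \ACA{}\\ which has $X$ and $P$ as members and satisfies $\eta(W,P)$,''
\end{center}
where $\eta$ is a $\Sigma^1_1$ formula, evaluated in the ambient model.
\end{definition}

Taking $\eta$ to say that $W$ is a model of a given sentence or computably axiomatized theory, we recover the usual $\omega$-model reflection principles. The definition covers these whether or not one requires a satisfaction predicate for $W$. Every reflection principle is $\Pi^1_2$ in $P$.

The next lemma is an instance of the saturation argument of Barwise and Schlipf \cite{BS}.

\begin{lemma}\label{lem:conservative}
For every reflection principle $R$, the theory $\SAC+R$ is conservative over $\ACA+R$ for $\Pi^1_2$ sentences in the language with $P$.
\end{lemma}

\begin{proof}
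Let $M\models\ACA+R+\pi(Q,P)$, where $\pi$ is $\Pi^1_1$ and $Q$ is a set of $M$. We must find a model of $\SAC+R+\exists Q\,\pi(Q,P)$.

Working outside $M$, use $R$ repeatedly to choose coded $\omega$-models $W_0,W_1,\dots$ in $M$, together with witnesses $V_i$ for the statements $\eta(W_i,P)$. Arrange that $P$ and $Q$ are members of $W_0$, and that $W_i\oplus V_i$ is a member of $W_{i+1}$. Then every member of $W_i$ is a member of $W_{i+1}$.

Let $M^*$ be an $\aleph_1$-saturated elementary extension of $M$. Let $N$ have the same numbers as $M^*$, and let its sets be those which are members, in $M^*$, of $W_i$ for some standard $i$. Arithmetical formulas are absolute between $N$ and $M^*$, so $\pi(Q,P)$ holds in $N$. As an increasing union of models of \ACA{} with the same numbers, $N$ satisfies \ACA. It satisfies $R$ because it contains each $W_i$ and $V_i$.

Suppose $N\models\forall n\,\exists Y\,\theta(n,Y)$, where $\theta$ is arithmetical with parameters from $N$. If for each $i$ there were a number $n$ with no witness among the members of $W_i$, then by saturation a single $n$ would have no witness in any $W_i$. So some $W_i$ contains a witness for every $n$. Taking the witness of least index for each $n$ defines a choice set arithmetically in $W_i$ and the parameters. This set belongs to $N$.
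\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inversion}]
Let $\theta(P,n,Y)$ be arithmetical, and let $\varphi(P)$ be
\[ \chi\ \wedge\ \forall n\,\exists Y\,\theta(P,n,Y). \]
This sentence is $\Pi^1_2$ and implies $\chi$, so it is equivalent over \ACA{} to a reflection principle $R$. The $\Sigma^1_1$ sentence $\exists Z\,\forall n\,\theta(P,n,(Z)_n)$ is provable in $\SAC+R$. By Lemma \ref{lem:conservative} it is provable in $\ACA+R$. Therefore
\[ \ACA+\chi\ \vdash\ \forall n\,\exists Y\,\theta(P,n,Y)\to\exists Z\,\forall n\,\theta(P,n,(Z)_n). \]
Since $P$ does not occur in $\chi$, it may be universally quantified. Any finite list of parameters can be coded by one set, so $\ACA+\chi$ proves \SAC. By Theorem \ref{thm:main} it proves \ATR.
\end{proof}

The same lemma removes the extra hypothesis from Corollary \ref{cor:weak} when the theory is a reflection principle.

\begin{cor}\label{cor:reflection}
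If $R$ is a reflection principle and $\ACA+R$ proves \LCA, then $\ACA+R$ proves \ATR.
\end{cor}

\begin{proof}
Apply Corollary \ref{cor:weak} to the $\Sigma^1_3$ theory $\ACA+\exists P\,R$. It shows that $\SAC+R$ proves \ATR. Since \ATR{} is $\Pi^1_2$, Lemma \ref{lem:conservative} finishes the proof.
\end{proof}

\subsection{Jump Iteration}

Our results do not extend to every statement of hyperarithmetic analysis. A \emph{jump hierarchy} over $X$ along a linear order $L$ is a sequence $\langle H_a\rangle_{a\in L}$ such that $H_a=(X\oplus\bigoplus_{c<_La}H_c)'$ for all $a\in L$. The principle \JI{} says that if $L$ is a well-order, and for each $a\in L$ there is a jump hierarchy over $X$ along the predecessors of $a$, then there is one along $L$. Montalb\'an \cite{Montalban} showed that \JI{} is a statement of hyperarithmetic analysis.

\begin{prop}
There is a $\Sigma^1_3$ theory which proves \JI, refutes \ATR, and is consistent with \SAC.
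\end{prop}

\begin{proof}
Let $T$ be \ACA{} together with the $\Sigma^1_2$ sentence saying that, for some number $c$, no linear order with $c$ elements carries a jump hierarchy over any set. This sentence contradicts \ATR.

Reason in $T$, and let $L$ and $X$ satisfy the hypothesis of \JI. If $L$ had more than $c$ elements, then by arithmetical induction some element would have exactly $c$ predecessors, contrary to the choice of $c$. So $L$ is finite. If it is empty there is nothing to prove. Otherwise the hierarchy below its last element extends to $L$ by one more jump.

Since \SAC{} is $\Pi^1_2$-conservative over \ACA, it remains only to see that $T$ is consistent. Take a nonstandard model of true first order arithmetic, with the sets definable from parameters, and let $c$ be nonstandard. A hierarchy of length $c$ would be $\Sigma^0_n$ for some standard $n$, and it would compute $\emptyset^{(n+1)}$ in the model. This contradicts the arithmetical hierarchy theorem.
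\end{proof}

So \LCA{} cannot be replaced by \JI{} in Theorem \ref{thm:models}. We do not know whether \DCA{} can be replaced by \LCA, or by weak $\Sigma^1_1$ choice, in Theorem \ref{thm:main}. By Corollary \ref{cor:reflection}, a counterexample could not be a reflection principle. Since our argument uses nonstandard integers, it also leaves open the analogue of Theorem \ref{thm:main} for $\omega$-models.

\end{document}
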